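\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Large self-similar solutions with rough density]
{Large self-similar solutions of the incompressible inhomogeneous Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct forward self-similar solutions of the incompressible inhomogeneous Navier-Stokes equations in $\R^2$ and $\R^3$ for scale-invariant data of arbitrary size. The density is only bounded, its jumps may be large, and vacuum is allowed in three dimensions. This extends the theorem of Jia and \v Sver\'ak, and its recent planar version, to fluids of variable density, for which self-similar solutions were known only for small velocities. More generally, we obtain a global solution with scale-invariant bounds for every initial velocity in $\dot B^{1/2}_{2,\infty}(\R^3)$ or $\dot B^{2/p-1}_{p,\infty}(\R^2)$, $1<p<2$, and this solution inherits all the dilation symmetries of the data. In the plane it is strong for positive times, and any finite measure is admissible as initial vorticity. For constant density, the method also gives a global smooth solution for every initial velocity in $L^{2,\infty}(\R^2)$.
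\end{abstract}

\maketitle

\section{Introduction}

The incompressible inhomogeneous Navier-Stokes equations govern viscous flows made of immiscible fluids with different densities. Their self-similar solutions describe how a conical interface or a concentrated vortex evolves from its singular point. In this paper we consider these equations in $\R^d$, $d=2,3$:
\begin{equation}\label{INS}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)-\Delta u+\nabla P=0,\\
&\dive u=0,
\end{aligned}\right.
\end{equation}
with the initial data
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{equation}
The unknowns are the density $\rho\geq0$, the velocity $u$ and the pressure $P$. The density will always be bounded, and we choose the units so that the viscosity is $1$ and $\rho_0\leq1$. The system is invariant under the dilations
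\begin{equation}\label{scaling}
(\rho,u)(t,x)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x),\qquad
(\rho_0,u_0)(x)\mapsto(\rho_0,\lambda u_0)(\lambda x),\qquad\lambda>0.
\end{equation}
Data left invariant by all of them are called \emph{homogeneous}, and such solutions are called (forward) \emph{self-similar}. A solution left invariant by one $\lambda\neq1$ is \emph{discretely self-similar}.

Global weak solutions of \eqref{INS} with finite energy are constructed in the book of Lions \cite{Lions}. For a merely bounded density and a velocity in a scale-invariant space, the first result is due to Zhang \cite{Zhang}, who treated small $u_0\in\dot B^{1/2}_{2,1}(\R^3)$. Uniqueness was then proved by Danchin and Wang \cite{DW}. Hao, Shao, Wei and Zhang \cite{HSWZ} reached small data in $\dot H^{1/2}(\R^3)$ and all data in $L^2(\R^2)$. Abidi, Gui and Zhang \cite{AGZ} showed that for $u_0\in\dot H^{1/2}(\R^3)$ only the $\dot B^{1/2}_{2,\infty}$ norm has to be small, and Li, Ni and Shou \cite{LNS} developed this theory for the magnetohydrodynamic equations. None of these classes of data contains a nonzero homogeneous velocity.

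When the density is constant, small self-similar solutions follow from well-posedness in suitable critical spaces \cite{GM,CP}. The large data problem in $\R^3$ was solved by Jia and \v Sver\'ak \cite{JS} for all homogeneous velocities that are locally H\"older continuous outside the origin. Their theorem has been extended to discretely self-similar solutions \cite{Tsai,BT}, to the half-space \cite{KT}, to rougher data \cite{BT,CW} and to higher dimensions \cite{LMZ,LZZ}. In $\R^2$ a homogeneous velocity has infinite energy near the origin. This case was settled only recently, by Albritton, Guillod, Korobkov and Ren \cite{AGKR} and by Gui, Liu and Xie \cite{GLX}; see \cite{GLX2} for discretely self-similar solutions with rough data. For planar data without symmetry, large solutions of infinite energy are known when the vorticity is a finite measure \cite{GMO,GG}, and in critical spaces in which smooth functions are dense \cite{GP,Germain}.

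When the density varies, the first self-similar solutions were found by Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ}. They allow any bounded density in $\R^3$, and require $u_0$ to be small in $\dot B^{1/2}_{2,\infty}$. To our knowledge it has remained open, in both dimensions, whether large homogeneous data give rise to self-similar solutions. The question is not a perturbation of the classical one. A nonconstant homogeneous density is necessarily discontinuous, so the pressure solves an elliptic equation with rough coefficients and the usual local energy theory is not available. In the plane, the vorticity equation also loses its maximum principle and its $L^1$ bound.

We answer this question affirmatively. Our results are the following.
\begin{itemize}
\item For bounded densities and critical velocities of any size, there is a global solution that obeys scale-invariant bounds and has all the dilation symmetries of the data.
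\item Homogeneous data of any size in these classes have self-similar solutions, with velocity profiles of class $C^{1,\alpha}_{\rm loc}$ for every $\alpha<1$.
\item The classical planar Navier-Stokes equations have a global smooth solution for every initial velocity in $L^{2,\infty}$.
\end{itemize}

Set $\ur:=\operatorname{ess\,inf}\rho_0$. We assume that
\begin{equation}\label{H1}
0\leq\rho_0\leq1,\qquad u_0\in\dot B^{d/p-1}_{p,\infty}(\R^d),\qquad\dive u_0=0,
\end{equation}
where
\begin{equation}\label{H2}
\text{either}\quad d=3,\ \ p=2,\qquad\text{or}\quad d=2,\ \ 1<p<2,\ \ \ur>0.
\end{equation}
Weak solutions are understood as in Definition \ref{def:weak}. We begin with the general existence theorem.

\begin{thm}\label{T1}
Assume \eqref{H1}--\eqref{H2}, and let $N:=1+\|u_0\|_{\dot B^{d/p-1}_{p,\infty}}$. Then \eqref{INS}--\eqref{data} has a global weak solution $(\rho,u)$ with the following properties{\rm:}
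\begin{itemize}
\item $\rho$ takes its values in the essential range of $\rho_0$ almost everywhere{\rm;}
\item for almost every $t>0$,
\begin{equation}\label{main1}
\big\|\sqrt{\rho(t)}\,\big(u(t)-e^{t\Delta}u_0\big)\big\|_{L^2}^2+\int_t^{2t}\|\nabla u\|_{L^2}^2\dd\tau\leq CN^{6-d}\,t^{d/2-1};
\end{equation}
\item every dilation \eqref{scaling} that leaves $(\rho_0,u_0)$ invariant also leaves $(\rho,u)$ invariant{\rm;}
\item if $d=2$, or if the data are homogeneous, then for all $t>0$,
\begin{equation}\label{main2}
\|\nabla u\|_{L^\infty(t,2t;L^2)}+\|(\nabla^2u,\nabla P,\ur\,\partial_tu)\|_{L^2(t,2t;L^2)}\leq Kt^{d/4-1};
\end{equation}
\item if $d=2$, then $u(t)\to u_0$ in the sense of distributions as $t\to0$.
\end{itemize}
The constant $C$ is absolute if $d=3$, and depends only on $p$ and $\ur$ if $d=2$. The constant $K$ depends in addition on $N$.
\end{thm}

Its main consequence is the existence of large self-similar solutions.

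\begin{thm}\label{T2}
Assume \eqref{H1}--\eqref{H2}, and let $\rho_0$ and $u_0$ be homogeneous of degree $0$ and $-1$, respectively. Then \eqref{INS}--\eqref{data} has a solution of the form
\begin{equation}\label{ss}
\rho(t,x)=\varrho\Big(\frac x{\sqrt t}\Big),\qquad u(t,x)=\frac1{\sqrt t}U\Big(\frac x{\sqrt t}\Big),\qquad P(t,x)=\frac1t\Pi\Big(\frac x{\sqrt t}\Big),
\end{equation}
with the following properties{\rm:}
\begin{itemize}
\item $U$ is bounded and tends to zero at infinity, $\nabla U\in H^1$, and $\sqrt\varrho\,(U-e^{\Delta}u_0)\in L^2${\rm;}
\item $U\in W^{2,q}_{\rm loc}$ and $\Pi\in W^{1,q}_{\rm loc}$ for every $q<\infty$, and
\begin{equation}\label{profile}
\left\{
\begin{aligned}
&\dive\big(\varrho(U-\tfrac y2)\big)+\tfrac d2\varrho=0,\qquad\dive U=0,\\
&\varrho\big((U-\tfrac y2)\cdot\nabla U-\tfrac12U\big)-\Delta U+\nabla\Pi=0;
\end{aligned}\right.
\end{equation}
\item $(\rho,\rho u)(t)\to(\rho_0,\rho_0u_0)$ in $L^1_{\rm loc}$ as $t\to0$.
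\end{itemize}
\end{thm}

The planar estimate behind these theorems also gives a result for constant density, which we have not found in the literature.

\begin{thm}\label{T3}
Let $d=2$ and $\rho_0\equiv1$, and let $u_0\in L^{2,\infty}(\R^2)$ be divergence free. Then \eqref{INS}--\eqref{data} has a global weak solution with $\rho\equiv1$, which is smooth for $t>0$ and satisfies
\begin{equation}\label{main3}
\sup_{t>0}\Big(\|u(t)\|_{L^{2,\infty}}+\|u(t)-e^{t\Delta}u_0\|_{L^2}+t^{1/4}\|u(t)\|_{L^4}\Big)\leq K,
\end{equation}
where $K$ depends only on $\|u_0\|_{L^{2,\infty}}$.
\end{thm}

\begin{rem}
We describe the data covered by the theorems, and their limits.
\begin{itemize}
\item Let $u_0=|x|^{-1}\sigma(x/|x|)$ with $\sigma\in C^\alpha(\mathbb S^{d-1})$ and $d/p-1<\alpha\leq1$. Integrating separately over $|x|\leq2|z|$ and $|x|>2|z|$ gives $\|u_0(\cdot+z)-u_0\|_{L^p}\leq C|z|^{d/p-1}$, so $u_0\in\dot B^{d/p-1}_{p,\infty}$. Theorem \ref{T2} therefore covers every H\"older exponent when $d=2$, and every exponent above $1/2$ when $d=3$. In $\R^3$ it removes the smallness condition from the existence of self-similar solutions in \cite{HSWZZ}, in the same space $\dot B^{1/2}_{2,\infty}$. For constant density, larger classes of data are known \cite{JS,BT,CW}.
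\item If $u_0$ is the Biot-Savart field of a finite measure on $\R^2$, then $u_0\in\dot B^{2/p-1}_{p,\infty}$ by Bernstein's inequality. Thus Theorem \ref{T1} extends the global existence theorem of \cite{GMO} to all densities bounded above and away from zero. A point vortex of any circulation, placed on a straight interface between two fluids of any positive densities, has a self-similar evolution by Theorem \ref{T2}.
\item Theorem \ref{T1} gives discretely self-similar solutions for any factor $\lambda$.
\item We do not claim uniqueness, which is not expected for large data even when the density is constant \cite{JS,AGKR}. For $d=3$ and data that are not homogeneous, we obtain only a weak solution. It satisfies the energy inequality \eqref{S4} with $a=u$.
\end{itemize}
\end{rem}

Let us explain the proofs. Our starting point is the method of Li, Ni and Shou \cite[Sections 4 and 5]{LNS}, which goes back to Zhang \cite{Zhang}. There the density and the transporting field are regarded as given, and the resulting linear system is solved for each dyadic block of the data. Its $L^2$ identity holds however rough or large the coefficients are, and it controls the high blocks. The low blocks are controlled by an $\dot H^1$ estimate, and this is where smallness is needed.

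We keep the frozen linear system and the frequency decomposition, but avoid the $\dot H^1$ estimate until the critical bound is closed. A block of frequency $2^j$ is left unchanged up to the time $t\sim R^{-2}4^{-j}$, where $R$ is large. Only then is it passed to the linear system, as a source term. In other words, we write $u=W+v$, where $W(t)$ is the part of $u_0$ with frequencies below $(R\sqrt t)^{-1}$. For $d=3$, the $L^2$ identity then bounds $v$ by a constant plus a small multiple of the transporting field (Proposition \ref{P1}). The use of a weakened background field is related to the splittings of Calder\'on \cite{Cal} and of Barker, Seregin and \v Sver\'ak \cite{BSS}, and to the modified profiles of Bradshaw and Tsai \cite{BT}.

For $d=2$ all the blocks may carry the same energy, so an infinite amount is injected near $t=0$. The main point is to prove that viscosity removes it fast enough (Proposition \ref{P2}). Suppose that $v$ and the transporting field have size $X$ in $L^2$, up to the background. We estimate the low frequencies of the momentum $\rho v$, as in Schonbek's Fourier splitting method \cite{Schonbek}, and use the result at two length scales. At the scale $X\sqrt t$, it shows that the rate of injection is $O(1/t)$, \emph{independently of $X$}. At the scale $\sqrt{Xt}$, it shows that the rate of dissipation is at least of order $X/t$. Dissipation therefore prevails when $X$ is large.

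These linear estimates provide a convex set that is preserved both by the frozen problem and by the dilations. The Markov-Kakutani theorem gives symmetric solutions of the linear problem, and a fixed point theorem for set-valued maps gives a symmetric solution of \eqref{INS}. Uniqueness for the momentum equation is never used.

Section \ref{sec:pre} contains the notation and the background field. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{sec:T1}, \ref{sec:T2} and \ref{sec:T3}. The Appendix collects the auxiliary lemmas.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $\int$ for the integral over $\R^d$, and $\iint$ for the integral over $(0,\infty)\times\R^d$. The norm of a list of functions is the sum of their norms. We use the conventions $(f\otimes a)_{ik}=f_ia_k$ and $(\nabla\phi)_{ik}=\partial_k\phi_i$, and we set
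\[
s:=\frac dp-1\in(0,1),\qquad\kappa:=\frac{d-2}4.
\]
Unless stated otherwise, constants denoted by $C$ depend only on $d$ and $p$.

Let $L^2_\sigma$ be the space of divergence free fields in $L^2$, and let $\bP$ be the Leray projector. For $k>0$, we denote by $E_k$ the subspace of $L^2_\sigma$ of fields with Fourier support in $\{|\xi|\leq k\}$, and by $\bP_k$ the orthogonal projector of $L^2$ onto $E_k$. The homogeneous Littlewood-Paley blocks are denoted by $\dot\Delta_j$; see \cite{BCD}.

\begin{defn}
The space $\dot B^s_{p,\infty}$ consists of the tempered distributions $f$ such that $f=\sum_{j\in\mathbb Z}\dot\Delta_jf$ and
\[
\|f\|_{\dot B^s_{p,\infty}}:=\sup_{j\in\mathbb Z}2^{js}\|\dot\Delta_jf\|_p<\infty.
\]
\end{defn}

\begin{defn}\label{def:weak}
A global weak solution of \eqref{INS}--\eqref{data} consists of a bounded nonnegative function $\rho\in C([0,\infty);L^1_{\rm loc})$ and a divergence free field $u\in L^2_{\rm loc}([0,\infty)\times\R^d)$ with $\nabla u\in L^1_{\rm loc}([0,\infty)\times\R^d)$, such that
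\begin{gather}
\iint\rho\,(\partial_t\psi+u\cdot\nabla\psi)+\int\rho_0\psi(0)=0,\label{weak1}\\
\iint\big(\rho u\cdot(\partial_t\phi+u\cdot\nabla\phi)-\nabla u:\nabla\phi\big)+\int\rho_0u_0\cdot\phi(0)=0\label{weak2}
\end{gather}
for all $\psi,\phi\in C_c^\infty([0,\infty)\times\R^d)$ with $\dive\phi=0$.
\end{defn}

Fix a smooth radial function $0\leq\chi\leq1$ that equals $1$ on $\{|\xi|\leq1/2\}$ and is supported in $\{|\xi|\leq1\}$. For a parameter $R\geq1$, the \emph{background field} is
\begin{equation}\label{defW}
W(t):=\chi(\ell D)u_0,\qquad\ell=\ell(t):=R\sqrt t.
\end{equation}
It is smooth and divergence free for $t>0$. By Lemma \ref{LA1}, there is a number $M=C(1+\|u_0\|_{\dot B^s_{p,\infty}})\geq1$, independent of $R$, such that
\begin{gather}
\|W\|_\infty\leq M\ell^{-1},\qquad\|W\|_{2d}\leq M\ell^{-1/2},\qquad\|W-u_0\|_p\leq M\ell^s,\label{W1}\\
\ell\|\nabla W\|_q+t\|\partial_tW\|_q\leq M\ell^{d/q-1}\qquad(p\leq q\leq\infty),\label{W2}\\
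\|W(t)-e^{t\Delta}u_0\|_2\leq MR^{1/2}t^\kappa.\label{W3}
\end{gather}
In particular $\partial_tW(t)$ and $\Delta W(t)$ belong to $E_{1/\ell}$. By \eqref{W1} and Chebyshev's inequality, the set $\{|u_0|>2M/\ell\}$ has measure at most $\ell^d$ for every $\ell>0$. Hence
\begin{equation}\label{embed}
\|u_0\|_{L^{d,\infty}}\leq2M.
\end{equation}
For a vector field $a$ we write
\[
f_a:=\partial_tW+a\cdot\nabla W.
\]

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

We first prove uniform estimates for the frozen linear system (Propositions \ref{P1}--\ref{P3}). We then study the set of its solutions (Propositions \ref{P4}--\ref{P5}) and conclude by a fixed point argument.

All the estimates are carried out on a Fourier truncation. Let $n\geq1$, and let $a\in L^2_{\rm loc}([1/n,\infty);L^{2d})$ be divergence free. Let $\rho$ be a solution of $\partial_t\rho+\dive(\rho a)=0$ that is continuous with values in $L^1_{\rm loc}$ and satisfies $1/n\leq\rho\leq1$. Given a matrix field $G\in L^2_{\rm loc}([1/n,\infty);L^2)$, we look for $v(t)\in E_n$ such that $v(1/n)=0$ and, for almost every $t>1/n$,
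\begin{equation}\label{Gal}
\int\rho\,(\partial_tv+a\cdot\nabla v+f_a)\cdot\phi+\int(\nabla v+G):\nabla\phi=0\qquad\text{for all }\phi\in E_n.
\end{equation}
In this section we need only $G=\nabla W$, for which \eqref{Gal} is the truncated momentum equation for $W+v$ with transporting field $a$. Another choice of $G$ appears in Section \ref{sec:T3}.

The operator $\phi\mapsto\bP_n(\rho(t)\phi)$ on $E_n$ is strongly continuous in $t$ and bounded below by $1/n$. The operator $\phi\mapsto\bP_n(\rho a\cdot\nabla\phi)$ has norm at most $C_n\|a\|_{2d}$. So \eqref{Gal} is a linear differential equation in $E_n$, and it has a unique solution $v\in H^1_{\rm loc}([1/n,\infty);E_n)$. We extend $v$ by zero to $t<1/n$.

If $\phi\in H^1_{\rm loc}([1/n,\infty);E_n)$, then, after a cut-off and a regularization, $v\cdot\phi$ is an admissible test function in the equation for $\rho$. This gives $\frac{\rm d}{{\rm d}t}\int\rho v\cdot\phi=\int\rho(\partial_t+a\cdot\nabla)(v\cdot\phi)$. Together with \eqref{Gal}, it yields
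\begin{gather}
\frac{\rm d}{{\rm d}t}\int\rho v\cdot\phi=\int\rho v\cdot(\partial_t\phi+a\cdot\nabla\phi)-\int(\nabla v+G):\nabla\phi-\int\rho f_a\cdot\phi,\label{mom}\\
\frac12\frac{\rm d}{{\rm d}t}\|\sqrt\rho\,v\|_2^2+\|\nabla v\|_2^2=-\int\rho v\cdot f_a-\int G:\nabla v.\label{en}
\end{gather}

\begin{prop}\label{P1}
Let $d=3$. There is an absolute constant $C_*$ such that the following holds with $R=C_*M$ and $X=R^{3/2}$. Let $G=\nabla W$ and $a=W+b$, where $b\in L^2_{\rm loc}((0,\infty);L^6)$ satisfies $\int_0^t\|\nabla b\|_2^2\dd\tau\leq X^2t^{1/2}$ for all $t>0$. Then
\begin{equation}\label{est3}
\|\sqrt\rho\,v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\dd\tau\leq X^2t^{1/2}\qquad(t>0).
\end{equation}
\end{prop}

\begin{proof}
Let $R\geq M$ and $X>0$ be arbitrary for the moment. By \eqref{W1}, \eqref{W2} and Sobolev's inequality,
\begin{align*}
\|f_a\|_2&\leq\|\partial_tW\|_2+\|W\|_\infty\|\nabla W\|_2+\|b\|_6\|\nabla W\|_3\\
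&\leq M\ell^{1/2}t^{-1}+M^2\ell^{-3/2}+CM\ell^{-1}\|\nabla b\|_2.
\end{align*}
The Cauchy-Schwarz inequality on each interval $(2^{-k-1}t,2^{-k}t)$ gives
\[
\int_0^t\tau^{-1/2}\|\nabla b\|_2\dd\tau\leq\sum_{k\geq0}X(2^{-k}t)^{1/4}\leq CXt^{1/4}.
\]
Therefore
\begin{equation}\label{f3}
\int_0^t\|f_a\|_2\dd\tau+\Big(\int_0^t\|\nabla W\|_2^2\dd\tau\Big)^{1/2}\leq C\Big(MR^{1/2}+\frac{MX}R\Big)t^{1/4}.
\end{equation}
Let $Z(t)^2$ be the supremum over $(0,t]$ of the left-hand side of \eqref{est3}. By \eqref{en} and Young's inequality,
\[
Z(t)^2\leq2Z(t)\int_0^t\|f_a\|_2\dd\tau+\int_0^t\|\nabla W\|_2^2\dd\tau.
\]
Hence $Z(t)\leq C_0(MR^{1/2}+MX/R)t^{1/4}$ for an absolute constant $C_0\geq1$. With $R=2C_0M$ and $X=R^{3/2}$, the right-hand side equals $Xt^{1/4}$.
\end{proof}

In two dimensions $\|f_a(t)\|_2$ may be of order $1/t$, and the preceding argument gives no bound that is uniform in $n$. The next proposition is the key estimate of the paper.

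\begin{prop}\label{P2}
Let $d=2$. There is a constant $C_*\geq1$, depending only on $p$, such that the following holds with $R=X=C_*\ur^{-3}M^2$. Assume that on an interval $(1/n,T)$, $T\leq\infty$, we have $\ur\leq\rho\leq1$ and $a=b+c$, where
\begin{equation}\label{hyp2}
\|b(t)\|_2\leq X,\qquad\|c(t)\|_\infty\leq\frac{2M}{X\sqrt t},\qquad\|G(t)\|_2\leq\frac{2M}{\sqrt t}.
\end{equation}
Then for $0<t<T$,
\begin{equation}\label{est2}
\|v(t)\|_2\leq\frac X2,\qquad\int_t^{\min(2t,T)}\|\nabla v\|_2^2\dd\tau\leq X^2.
\end{equation}
\end{prop}

\begin{proof}
Put $y(t):=\|\sqrt\rho\,v(t)\|_2$. Let $[1/n,T_1)$ be the largest subinterval of $[1/n,T)$ on which $\|v\|_2\leq X$. We work on this interval. In Steps 1--3 we use only that $R=X\geq M\geq1$, so the constants there do not depend on $C_*$.

\emph{Step 1: the source term.} Since $\ell^2=X^2t$ and $1/p=1/2+s/2$, \eqref{W2} and \eqref{hyp2} give
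\begin{equation}\label{f2}
\begin{aligned}
\|f_a\|_p&\leq\|\partial_tW\|_p+\|b\|_2\|\nabla W\|_{2/s}+\|c\|_\infty\|\nabla W\|_p\\
&\leq M\ell^st^{-1}+(XM+2M^2)\ell^{s-2}\leq4M(X\sqrt t)^st^{-1}.
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{f2b}
\|a\cdot\nabla W\|_2\leq\|b\|_2\|\nabla W\|_\infty+\|c\|_\infty\|\nabla W\|_2\leq(XM+2M^2)\ell^{-2}\leq\frac{3M}{Xt}.
\end{equation}

\emph{Step 2: low frequencies of the momentum.} We claim that there is $C_1\geq1$ such that
\begin{equation}\label{low}
\Big|\int\rho v(t)\cdot\phi\Big|\leq C_1\Big(\frac{X^2}{r^2}+M\Big(\frac Xr\Big)^s\Big)\|\phi\|_2\qquad\text{for }1\leq r\leq X,\ \ \phi\in E_{1/(r\sqrt t)}.
\end{equation}
Fix $t$, and let $\|\phi\|_2=1$. We have $\phi\in E_n$ because $t\geq1/n$. With $p'$ the conjugate exponent of $p$, Bernstein's inequality gives
\[
\|\nabla\phi\|_2\leq\frac1{r\sqrt t},\qquad\|\nabla\phi\|_\infty+\|\Delta\phi\|_2\leq\frac C{r^2t},\qquad\|\phi\|_{p'}\leq\frac C{(r\sqrt t)^s}.
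\]
Apply \eqref{mom} to this time-independent field. At a time $\tau\in(1/n,t)$, the right-hand side is bounded by
\begin{multline*}
\|v\|_2\big(\|b\|_2\|\nabla\phi\|_\infty+\|c\|_\infty\|\nabla\phi\|_2+\|\Delta\phi\|_2\big)+\|G\|_2\|\nabla\phi\|_2+\|f_a\|_p\|\phi\|_{p'}\\
\leq C\Big(\frac{X^2}{r^2t}+\frac M{r\sqrt{\tau t}}+\frac M\tau\Big(\frac{X\sqrt\tau}{r\sqrt t}\Big)^s\Big).
\end{multline*}
We integrate in $\tau$ and use $v(1/n)=0$, $s>0$ and $1/r\leq1\leq(X/r)^s$. This proves \eqref{low}.

\emph{Step 3: the rate of injection.} The field $\partial_tW(t)$ belongs to $E_{1/(X\sqrt t)}$, and $\|\partial_tW\|_2\leq M/t$. So \eqref{low} with $r=X$ gives
\[
\Big|\int\rho v\cdot\partial_tW\Big|\leq\frac{C_1(1+M)M}t.
\]
By \eqref{f2b}, $|\int\rho v\cdot(a\cdot\nabla W)|\leq3M/t$. Moreover $|\int G:\nabla v|\leq\frac12\|\nabla v\|_2^2+2M^2/t$. Thus \eqref{en} yields, for some $C_2\geq1$,
\begin{equation}\label{inj}
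\frac{\rm d}{{\rm d}t}y^2+\|\nabla v\|_2^2\leq\frac{C_2M^2}t.
\end{equation}

\emph{Step 4: the rate of dissipation.} We now fix
\[
C_*:=1024\,C_1^2C_2,\qquad r^2:=\frac{16\,C_1X}{\ur}.
\]
Then $X^{1/2}\leq r\leq X$, and
\[
C_1\frac{X^2}{r^2}=\frac{\ur X}{16},\qquad C_1M\Big(\frac Xr\Big)^s\leq C_1MX^{1/2}\leq\frac{\ur X}{16}.
\]
Let $k=1/(r\sqrt t)$. Since $\|v-\bP_kv\|_2\leq r\sqrt t\,\|\nabla v\|_2$, estimate \eqref{low} with $\phi=\bP_kv(t)$ gives
\[
y^2=\int\rho v\cdot(v-\bP_kv)+\int\rho v\cdot\bP_kv\leq Xr\sqrt t\,\|\nabla v\|_2+\frac{\ur X^2}8.
\]
Consequently, at any time at which $y^2\geq\ur X^2/4$,
\[
t\|\nabla v\|_2^2\geq\frac{\ur^2X^2}{64\,r^2}=\frac{\ur^3X}{1024\,C_1}\geq C_2M^2.
\]
By \eqref{inj}, the absolutely continuous function $y^2$ has a nonpositive derivative almost everywhere on the set $\{y^2\geq\ur X^2/4\}$. As $y(1/n)=0$, it follows that $y^2\leq\ur X^2/4$ on $[1/n,T_1)$. Hence $\|v\|_2\leq X/2$ there, and $T_1=T$ by continuity. Finally, integrating \eqref{inj} bounds the integral in \eqref{est2} by $X^2/4+C_2M^2\leq X^2$.
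\end{proof}

For the rest of this section, $R$ and $X$ have the values given by Proposition \ref{P1} or \ref{P2}. Let $\cK$ be the set of divergence free fields $b\in L^2_{\rm loc}((0,\infty);L^{2d})$ such that, for all $t>0$,
\begin{equation*}
\begin{cases}
\displaystyle\int_0^t\|\nabla b\|_2^2\dd\tau\leq X^2t^{1/2}&\text{if }d=3,\\[3mm]
\displaystyle\|b\|_{L^\infty(0,\infty;L^2)}\leq X\quad\text{and}\quad\int_t^{2t}\|\nabla b\|_2^2\dd\tau\leq X^2&\text{if }d=2.
\end{cases}
\end{equation*}
Let $b\in\cK$, $a=W+b$ and $G=\nabla W$, and assume $\rho\geq\ur$. The two propositions, with $c=W$ if $d=2$, show that the solution of \eqref{Gal} satisfies
\begin{equation}\label{self}
v\in\cK,\qquad\|\sqrt\rho\,v(t)\|_2\leq Xt^\kappa.
\end{equation}
Once this bound is known, the $\dot H^1$ estimate needs no smallness. We use the notation
\[
\mathcal D(\rho,a,u):=\partial_t(\rho u)+\dive(\rho u\otimes a).
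\]

\begin{prop}\label{P3}
In the situation of \eqref{self}, assume that $\int_t^{2t}\|a\|_{2d}^4\dd\tau\leq A$ for all $t>0$. Then $u=W+v$ satisfies
\begin{equation}\label{S3}
\|\nabla u\|_{L^\infty(t,2t;L^2)}+\big\|\big(\nabla^2u,\mathcal D(\rho,a,u),\ur\,\partial_tu\big)\big\|_{L^2(t,2t;L^2)}\leq K_0t^{\kappa-1/2}
\end{equation}
for all $t\geq2/n$, where $K_0$ depends only on $A$ and $X$.
\end{prop}

\begin{proof}
For $t>1/n$ both $\partial_tu$ and $\Delta u$ belong to $E_n$, and \eqref{Gal} reads
\[
\bP_n\big(\rho(\partial_tu+a\cdot\nabla u)\big)=\Delta u.
\]
Taking the scalar product with $\partial_tu$, and taking the $L^2$ norm, we obtain
\[
\frac{\rm d}{{\rm d}t}\|\nabla u\|_2^2+\|\sqrt\rho\,\partial_tu\|_2^2\leq\|a\cdot\nabla u\|_2^2,\qquad\|\nabla^2u\|_2\leq\|\sqrt\rho\,\partial_tu\|_2+\|a\cdot\nabla u\|_2.
\]
By the Gagliardo-Nirenberg inequality, $\|a\cdot\nabla u\|_2^2\leq C\|a\|_{2d}^2\|\nabla u\|_2\|\nabla^2u\|_2$. Hence
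\[
\|a\cdot\nabla u\|_2^2\leq\tfrac12\|\sqrt\rho\,\partial_tu\|_2^2+C\|a\|_{2d}^4\|\nabla u\|_2^2,
\]
and so
\[
\frac{\rm d}{{\rm d}t}\|\nabla u\|_2^2+\frac1C\big\|(\sqrt\rho\,\partial_tu,\nabla^2u,a\cdot\nabla u)\big\|_2^2\leq C\|a\|_{2d}^4\|\nabla u\|_2^2.
\]
By \eqref{W2} and \eqref{self}, there is $t_0\in(t/2,t)$ with $\|\nabla u(t_0)\|_2^2\leq CX^2t^{2\kappa-1}$. Gronwall's inequality on $(t_0,2t)$ gives \eqref{S3}, since $\mathcal D(\rho,a,u)=\rho(\partial_tu+a\cdot\nabla u)$ and $\ur\leq\sqrt\rho$.
\end{proof}

We now set up the fixed point problem. For $b\in\cK$ we have $\int_0^T\|b\|_{2d}^2\dd t\leq CX^2T^{1/2}$. This follows from Sobolev's inequality if $d=3$, and from $\|b\|_4^2\leq CX\|\nabla b\|_2$ and a dyadic summation in time if $d=2$. Using also \eqref{W1}, \eqref{W2}, \eqref{f3} and \eqref{f2}, we find that $a=W+b$ satisfies
\begin{equation}\label{unif}
\|a\|_{L^2(0,T;L^{2d})}+\|\nabla a\|_{L^{3/2}(0,T;L^2)}\leq K_T,\qquad\int_0^T\|f_a\|_p\dd t\leq KT^{s/2},
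\end{equation}
with constants independent of $b\in\cK$.

In particular, $\cK$ is a bounded closed convex subset of the separable Hilbert space $L^2(e^{-t-|x|}\dd x\dd t)$. We give it the weak topology. It is then compact and metrizable, and convergence in $\cK$ is the same as convergence in the sense of distributions. The dilations $T_\lambda b(t,x):=\lambda b(\lambda^2t,\lambda x)$ are commuting continuous affine maps of $\cK$ into itself.

Let $\Lambda$ be the group of all $\lambda>0$ that leave $(\rho_0,u_0)$ invariant, and let
\[
\cK_\Lambda:=\{b\in\cK:\ T_\lambda b=b\ \text{ for all }\lambda\in\Lambda\}.
\]
This set is compact and convex, and it contains $0$. We speak of the \emph{regular case} if $d=2$ or $\Lambda=(0,\infty)$. In the regular case, the assumption of Proposition \ref{P3} holds with $A=CX^4$ for all $b\in\cK_\Lambda$. For $d=2$ this follows from $\|b\|_4^4\leq CX^2\|\nabla b\|_2^2$. For $d=3$, invariance makes $t^{-1/2}\int_0^t\|\nabla b\|_2^2\dd\tau$ constant, so that $\|b(t)\|_6^2\leq CX^2t^{-1/2}$. We fix the corresponding $K_0$.

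For $b\in\cK_\Lambda$, put $a=W+b$, and let $\rho=\rho_b$ be the solution of
\begin{equation}\label{transport}
\partial_t\rho+\dive(\rho a)=0,\qquad\rho(0)=\rho_0,
\end{equation}
given by Lemma \ref{LA2}. We define $\cS(b)$ as the set of all $v\in\cK$ with the following four properties.
\begin{itemize}
\item[(i)] $\|\sqrt\rho\,v(t)\|_2\leq Xt^\kappa$ for almost every $t>0$.
\item[(ii)] For all divergence free $\phi\in C_c^\infty([0,\infty)\times\R^d)$,
\begin{equation}\label{S2}
\iint\big(\rho v\cdot(\partial_t\phi+a\cdot\nabla\phi)-\nabla(W+v):\nabla\phi-\rho f_a\cdot\phi\big)=0.
\end{equation}
\item[(iii)] In the regular case, $u=W+v$ satisfies \eqref{S3} for all $t>0$.
\item[(iv)] If $d=3$, then for almost every $t>0$,
\begin{equation}\label{S4}
\frac12\|\sqrt\rho\,v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\dd\tau+\int_0^t\!\!\int\big(\rho v\cdot f_a+\nabla W:\nabla v\big)\dd\tau\leq0.
\end{equation}
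\end{itemize}
Each condition is convex in $v$, so $\cS(b)$ is convex. By (i) and \eqref{unif}, applied to both $a$ and $W+v$, the integral in \eqref{S2} converges absolutely. Moreover, its part over $\{t<\delta\}$ tends to zero with $\delta$, uniformly in $b$ and $v$.

\begin{prop}\label{P4}
For every $b\in\cK_\Lambda$, the set $\cS(b)$ is nonempty.
\end{prop}

\begin{proof}
By Lemma \ref{LA2}, $\rho_n:=\max(\rho,1/n)$ solves the same transport equation as $\rho$. Let $v_n$ be the solution of \eqref{Gal} with density $\rho_n$ and $G=\nabla W$. By \eqref{self}, a subsequence converges in $\cK$ to some $v$. Since $\rho_n\to\rho$ uniformly, $\sqrt{\rho_n}\,v_n$ and $\rho_nv_n$ converge weakly-$*$ in $L^\infty(0,T;L^2)$ to $\sqrt\rho\,v$ and $\rho v$, for every $T$. This gives (i).

Let $\phi$ be as in (ii). We integrate \eqref{mom} over $(1/n,\infty)$ with the test field $\bP_n\phi$. We have $\bP_n\phi\to\phi$ in $C^1([0,\infty);H^m)$ for every $m$. Since $a$ does not depend on $n$, the bounds \eqref{unif} allow us to pass to the limit, and we obtain \eqref{S2}.

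Property (iii) follows from Proposition \ref{P3}, because all the quantities in \eqref{S3} converge in the sense of distributions. For (iv), we integrate \eqref{en} over $(1/n,t)$, multiply by a nonnegative function $\theta\in C_c^\infty(0,\infty)$, and integrate in $t$. The terms linear in $v_n$ converge by \eqref{f3}, and the quadratic terms are weakly lower semicontinuous.
\end{proof}

\begin{prop}\label{P5}
Let $b_n\to b$ in $\cK_\Lambda$, and let $v_n\in\cS(b_n)$ converge to $v$ in $\cK$. Then $v\in\cS(b)$.
\end{prop}

\begin{proof}
Write $a_n=W+b_n$ and $\rho_n=\rho_{b_n}$. By \eqref{unif}, $a_n\rightharpoonup a$ and $v_n\rightharpoonup v$ in $L^2(0,T;L^{2d})$. By Lemma \ref{LA2}, $\rho_n\to\rho=\rho_b$ in $L^q_{\rm loc}([0,\infty)\times\R^d)$ for all $q<\infty$. Hence $\sqrt{\rho_n}\,v_n$ and $\rho_nv_n$ converge weakly-$*$ in $L^\infty(0,T;L^2)$ to $\sqrt\rho\,v$ and $\rho v$, and (i) holds.

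\emph{Step 1: strong convergence.} We claim that, along a subsequence,
\begin{equation}\label{strong}
\sqrt{\rho_n}\,v_n\to\sqrt\rho\,v\qquad\text{in }L^2_{\rm loc}([0,\infty)\times\R^d).
\end{equation}
Let $\phi\in C_c^\infty(\R^d)$ be divergence free. By \eqref{S2} and \eqref{unif}, the functions $t\mapsto\int\rho_nv_n\cdot\phi$ are bounded in $W^{1,1}(0,T)$. They therefore converge in $L^1(0,T)$ to $\int\rho v\cdot\phi$. Using a countable family of such fields that is dense in $L^2_\sigma$, we extract a subsequence such that, for almost every $t$,
\[
\rho_n(t)\to\rho(t)\ \text{ in }L^1_{\rm loc},\qquad\bP(\rho_nv_n)(t)\rightharpoonup\bP(\rho v)(t)\ \text{ in }L^2.
\]

Fix such a time, outside a further null set, and omit it from the notation. Suppose that $\|\nabla v_n\|_2$ is bounded along some subsequence. Then $v_n$ is bounded in $L^{2d}$ along it, and by Rellich's theorem a further subsequence converges in $L^2_{\rm loc}$ to a field $z$. The difference $w=z-v$ satisfies
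\[
\dive w=0,\qquad w\in L^{2d},\qquad\sqrt\rho\,w\in L^2,\qquad\bP(\rho w)=0.
\]
We show that $\rho w=0$. If $d=2$, then $w\in L^2_\sigma$ because $\ur>0$, and so $\int\rho|w|^2=0$. If $d=3$, then $\rho w=\nabla\pi$ for some $\pi\in L^6$. Since $\nabla\pi\in L^6$ as well, $\pi$ is continuous and tends to zero at infinity. For $\eta>0$, the function $\pi_\eta=\operatorname{sign}(\pi)(|\pi|-\eta)_+$ thus belongs to $H^1$ and has compact support. Hence
\[
0=\int w\cdot\nabla\pi_\eta=\int_{\{|\pi|>\eta\}}\rho|w|^2.
\]
So $\rho w=0$ on $\{\pi\neq0\}$, while $\rho w=\nabla\pi=0$ almost everywhere on $\{\pi=0\}$.

It follows that for every ball $B$, every $k>0$ and almost every $t$,
\[
\mathbf 1_{\{\|\nabla v_n(t)\|_2\leq k\}}\,\big\|(\sqrt{\rho_n}\,v_n-\sqrt\rho\,v)(t)\big\|_{L^2(B)}\to0.
\]
By (i), the norm in this formula is bounded on $(0,T)$. By \eqref{unif}, the set of $t\in(0,T)$ with $\|\nabla v_n(t)\|_2>k$ has measure $O(k^{-3/2})$, uniformly in $n$. Dominated convergence, followed by $k\to\infty$, gives \eqref{strong}.

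\emph{Step 2: passage to the limit.} By \eqref{strong}, $\rho_nv_n\otimes a_n\to\rho v\otimes a$ in the sense of distributions. The products $\rho_nW\otimes a_n$ and $\rho_nf_{a_n}$ converge on $\{t>0\}$ for the same reason: one factor converges strongly and the other weakly. This gives (iii). It also gives (ii), since the contribution of $\{t<\delta\}$ to \eqref{S2} is uniformly small.

For (iv) we argue as in Proposition \ref{P4}. The only new term is $\int_0^t\int\rho_nv_n\cdot(b_n\cdot\nabla W)\dd\tau$. Its part over $\Omega=(\delta,t)\times B$ converges by \eqref{strong}. By (i), the remaining part is at most
\[
X\|b_n\|_{L^2(0,t;L^6)}\big\|\mathbf 1_{\Omega^c}\,\tau^{1/4}\nabla W\big\|_{L^2(0,t;L^3)}.
\]
Since $\tau^{1/4}\|\nabla W(\tau)\|_3\leq M\tau^{-1/4}$ is square integrable near zero, this is small, uniformly in $n$, when $\delta$ is small and $B$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
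Let $b\in\cK_\Lambda$ and $\lambda\in\Lambda$. From \eqref{defW} we get $T_\lambda W=W$. The uniqueness in Lemma \ref{LA2} then gives $\rho_b(\lambda^2t,\lambda x)=\rho_b(t,x)$. Conditions (i)--(iv) are scale invariant, so $T_\lambda$ maps $\cS(b)$ into itself. By Propositions \ref{P4} and \ref{P5}, the convex set $\cS(b)$ is nonempty and compact. Lemma \ref{LA3}(a) now shows that
\[
\Phi(b):=\cS(b)\cap\cK_\Lambda\neq\emptyset.
\]
The set-valued map $\Phi$ has convex values, and its graph is closed by Proposition \ref{P5}. By Lemma \ref{LA3}(b), there is $v\in\cK_\Lambda$ with $v\in\cS(v)$. We set
\[
u:=W+v,\qquad\rho:=\rho_v.
\]

This pair is invariant under $\Lambda$, and it satisfies \eqref{weak1}. The assertion on the values of $\rho$ is part of Lemma \ref{LA2}. Let $\phi$ be as in \eqref{weak2}. We test the transport equation with $W\cdot\phi$ on $(\delta,\infty)$ and let $\delta\to0$. By \eqref{W1} and \eqref{unif}, we obtain
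\begin{equation}\label{addW}
\iint\big(\rho W\cdot(\partial_t\phi+u\cdot\nabla\phi)+\rho f_u\cdot\phi\big)+\int\rho_0u_0\cdot\phi(0)=0.
\end{equation}
Adding \eqref{S2} with $a=u$ gives \eqref{weak2}. Thus $(\rho,u)$ is a global weak solution.

In both dimensions $X+MR^{1/2}\leq CN^{3-d/2}$, where $C$ depends also on $\ur$ if $d=2$. So \eqref{main1} follows from (i), the definition of $\cK$, \eqref{W2} and \eqref{W3}. In the regular case, \eqref{main2} follows from (iii), because $\nabla P=\Delta u-\mathcal D(\rho,u,u)$.

Finally, let $d=2$. Then $v\in C((0,\infty);L^2)$ by (iii), and $\|v(t)\|_2\leq X$. By \eqref{S2}, $\bP(\rho v)(t)\rightharpoonup0$ as $t\to0$. Since $\rho(t)\to\rho_0$ in $L^1_{\rm loc}$, every weak limit $z\in L^2_\sigma$ of $v(t)$ as $t\to0$ satisfies $\bP(\rho_0z)=0$. Hence $\int\rho_0|z|^2=0$ and $z=0$. Together with \eqref{W1}, this shows that $u(t)\to u_0$ in the sense of distributions.
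\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

Let $(\rho,u)$ be the solution given by Theorem \ref{T1}. It is invariant under all dilations. In the variables $(\log t,x/\sqrt t)$, the functions $\rho$, $\sqrt t\,u$ and $t^{3/2}\nabla P$ are therefore invariant under all translations of the first variable. Hence the solution has the form \eqref{ss}.

Estimates \eqref{main1} and \eqref{main2} give
\[
\sqrt\varrho\,(U-e^\Delta u_0)\in L^2,\qquad\nabla U\in H^1,\qquad\nabla\Pi\in L^2,
\]
and \eqref{unif} gives $U\in L^{2d}$. Thus $U\in W^{1,2d}(\R^d)$. In particular, $U$ is bounded and continuous, and it tends to zero at infinity.

The first line of \eqref{profile} is a restatement of the first and third equations of \eqref{INS}. Since $\partial_tu=-(u+x\cdot\nabla u)/(2t)$, we have $u\in H^1_{\rm loc}((0,\infty)\times\R^d)$. The space-time field $(\rho,\rho u)$ is locally bounded and divergence free. So the product rule gives $\mathcal D(\rho,u,u)=\rho(\partial_tu+u\cdot\nabla u)$, which is the second line of \eqref{profile}. We write it as the Stokes system
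\[
-\Delta U+\nabla\Pi=F:=-\varrho\big((U-\tfrac y2)\cdot\nabla U-\tfrac12U\big),\qquad\dive U=0.
\]
Interior regularity for this system states that $F\in L^q_{\rm loc}$, $1<q<\infty$, implies $U\in W^{2,q}_{\rm loc}$ and $\Pi\in W^{1,q}_{\rm loc}$; see \cite[Chapter IV]{Galdi}. We have $F\in L^6_{\rm loc}$, so $U\in W^{2,6}_{\rm loc}$ and $\nabla U$ is locally bounded. Then $F$ is locally bounded, and the stated regularity follows for every $q<\infty$.

It remains to check the initial data. We already know that $\rho(t)\to\rho_0$ in $L^1_{\rm loc}$. By \eqref{embed}, $u_0\in L^1+L^\infty$, so $e^{t\Delta}u_0\to u_0$ in $L^1_{\rm loc}$. Let $Z:=\varrho(U-e^\Delta u_0)\in L^2$, and let $B_r$ be the ball of radius $r$ centered at the origin. Then $\|Z\|_{L^1(B_r)}=o(r^{d/2})$ as $r\to\infty$. Hence, for fixed $r$,
\[
\big\|\rho(t)\big(u(t)-e^{t\Delta}u_0\big)\big\|_{L^1(B_r)}=t^{(d-1)/2}\|Z\|_{L^1(B_{r/\sqrt t})}=o(t^\kappa)\qquad\text{as }t\to0.
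\]
Therefore $\rho u(t)\to\rho_0u_0$ in $L^1_{\rm loc}$. \qed

\section{Proof of Theorem \ref{T3}}\label{sec:T3}

In this section $d=2$, $\rho\equiv1$ and $p=16/9$, so that $s=1/8$. The letter $K$ denotes constants that depend only on $\|u_0\|_{L^{2,\infty}}$. We split $u_0$ into a large part in $\dot B^s_{p,\infty}$ and a remainder with a small heat flow. The remainder can be handled because the number $X$ in Proposition \ref{P2} is only polynomial in $M$.

\begin{prop}\label{P6}
For every $\varepsilon\in(0,1)$ we can write $u_0=w_0+h_0$, with both terms divergence free, so that $h(t):=e^{t\Delta}h_0$ and $w_0$ satisfy
\begin{gather*}
\|w_0\|_{\dot B^s_{p,\infty}}\leq K\varepsilon^{-1/8},\qquad\|h(t)\|_\infty\leq K\varepsilon t^{-1/2},\\
\|h(t)\|_4+t^{1/2}\|\nabla h(t)\|_4\leq K\varepsilon^{1/2}t^{-1/4}.
\end{gather*}
\end{prop}

\begin{proof}
Let $g_j:=u_0\mathbf 1_{\{|u_0|>\varepsilon2^j\}}$. Integrating the distribution function of $u_0$, we get
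\[
\|g_j\|_p\leq K(\varepsilon2^j)^{-s},\qquad\|u_0-g_j\|_4\leq K(\varepsilon2^j)^{1/2},\qquad\|u_0-g_j\|_\infty\leq\varepsilon2^j.
\]
Set $w_0:=\sum_j\dot\Delta_j\bP g_j$ and $h_0:=\sum_j\dot\Delta_j\bP(u_0-g_j)$. The operator $e^{t\Delta}\dot\Delta_j\bP$ has norm at most $C\exp(-4^jt/C)$ on $L^q$ for all $1\leq q\leq\infty$ and $t\geq0$. The bound for $w_0$ follows at once, and the bounds for $h$ follow by summation over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Define $W$ and $M$ as in Section \ref{sec:pre}, with $w_0$ in place of $u_0$ and with $R=X=C_*M^2$. Then $M\leq K\varepsilon^{-1/8}$ and $X\leq K\varepsilon^{-1/4}$. If $\|b\|_2\leq X$, then Proposition \ref{P6} and \eqref{W1} give
\[
\|h\otimes(W+h+b)\|_2\leq\|h\|_4\big(\|W\|_4+\|h\|_4\big)+X\|h\|_\infty\leq K\varepsilon^{3/8}t^{-1/2},
\]
and also $X\|h\|_\infty\leq K\varepsilon^{3/4}t^{-1/2}$. We fix $\varepsilon$, depending only on $\|u_0\|_{L^{2,\infty}}$, so small that both right-hand sides are at most $t^{-1/2}$.

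For $n\geq1$, consider the differential equation in $E_n$
\begin{equation}\label{NSn}
\partial_tv_n-\Delta v_n=\bP_n(F_n-u_n\cdot\nabla v_n),\qquad v_n(1/n)=0,
\end{equation}
where
\[
u_n:=W+h+v_n,\qquad F_n:=\Delta W-\partial_tW-u_n\cdot\nabla(W+h).
\]
It has a unique maximal solution, which we extend by zero to $t<1/n$. This solution satisfies \eqref{Gal} with $\rho=1$, $a=u_n$ and $G=\nabla W-h\otimes u_n$. As long as $\|v_n\|_2\leq X$, our choice of $\varepsilon$ ensures \eqref{hyp2} with $b=v_n$ and $c=W+h$. Proposition \ref{P2} then improves the bound to $\|v_n\|_2\leq X/2$. By continuity, $v_n$ is global and satisfies \eqref{est2} with $T=\infty$.

It follows that
\[
\int_t^{2t}\|u_n\|_4^4\dd\tau\leq K,\qquad\|F_n\|_{L^2(t,2t;L^2)}\leq Kt^{-1/2},
\]
where we used $\|(\Delta W,\partial_tW)\|_2\leq K/t$ and $\|\nabla(W+h)\|_4\leq Kt^{-3/4}$. Testing \eqref{NSn} with $-\Delta v_n$ gives
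\[
\frac{\rm d}{{\rm d}t}\|\nabla v_n\|_2^2+\|\Delta v_n\|_2^2\leq C\|u_n\|_4^4\|\nabla v_n\|_2^2+C\|F_n\|_2^2.
\]
As in Proposition \ref{P3}, we deduce that for $t\geq2/n$,
\begin{equation}\label{H1NS}
\|\nabla v_n(t)\|_2+\|\partial_tv_n\|_{L^2(t,2t;L^2)}\leq Kt^{-1/2}.
\end{equation}

A subsequence of $(v_n)$ therefore converges in $L^2_{\rm loc}((0,\infty)\times\R^2)$ to a field $v$ that satisfies \eqref{est2} and \eqref{H1NS}. Put $u:=W+h+v$. Given $\phi$ as in \eqref{weak2}, we integrate \eqref{mom} with the test field $\bP_n\phi$ and let $n\to\infty$. By \eqref{hyp2}, \eqref{est2} and \eqref{f2}, the contribution of $\{t<\delta\}$ is small uniformly in $n$. We obtain
\[
\iint\big(v\cdot\partial_t\phi+(v+h)\cdot(u\cdot\nabla\phi)-\nabla(W+v):\nabla\phi-f_u\cdot\phi\big)=0.
\]
We add \eqref{addW}, with $\rho=1$ and $w_0$ in place of $u_0$, and the weak form of the heat equation for $h$. The result is \eqref{weak2}.

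The bound $\|u(t)\|_4\leq Kt^{-1/4}$ follows from \eqref{W1}, Proposition \ref{P6}, \eqref{est2} and \eqref{H1NS}. By \eqref{W3},
\[
\|u(t)-e^{t\Delta}u_0\|_2\leq\|v(t)\|_2+\|W(t)-e^{t\Delta}w_0\|_2\leq K.
\]
Since the heat semigroup is bounded on $L^{2,\infty}$, this proves \eqref{main3}. Finally, $u$ belongs to the subcritical class $L^\infty_{\rm loc}((0,\infty);L^4(\R^2))$, and weak solutions in this class are smooth for positive times; see \cite{FJR}.
\end{proof}

\appendix

\section{Technical lemmas}

The first lemma contains the bounds on the background field.

\begin{lem}\label{LA1}
Let $d$ and $p$ be as in \eqref{H2}, and let $u_0\in\dot B^s_{p,\infty}$. Then the field \eqref{defW} satisfies \eqref{W1}--\eqref{W3} whenever $M\geq C\|u_0\|_{\dot B^s_{p,\infty}}$.
\end{lem}

\begin{proof}
Let $\|u_0\|_{\dot B^s_{p,\infty}}=1$. Bernstein's inequality gives
\[
\|\nabla^k\dot\Delta_ju_0\|_q\leq C2^{j(k+1-d/q)}\qquad(p\leq q\leq\infty,\ k=0,1).
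\]
The exponent is positive if $k=1$, and also if $k=0$ and $q\geq2d$. Summing over $2^j\leq C/\ell$ gives the bounds on $W$ and $\nabla W$. Summing $2^{-js}$ over $2^j\geq1/(C\ell)$ gives the bound on $W-u_0$. Next, $2t\,\partial_tW=\widetilde\chi(\ell D)u_0$, where $\widetilde\chi(\xi)=\xi\cdot\nabla\chi(\xi)$ is supported in an annulus. Only a bounded number of blocks, with $2^j\sim1/\ell$, contribute to it. Finally, by Plancherel's theorem,
\[
\|W(t)-e^{t\Delta}u_0\|_2\leq C\sum_j2^{-2\kappa j}\min\big\{4^j\ell^2,\,1,\,(4^jt)^{-1}\big\}.
\]
The sum is at most $C\ell^{1/2}$ if $d=3$, and at most $C(1+\log R)\leq CR^{1/2}$ if $d=2$.
\end{proof}

Next we recall the theory of transport equations of DiPerna and Lions.

\begin{lem}\label{LA2}
Let $\rho_0\in L^\infty$, and let $a$ be a divergence free field with $a\in L^2(0,T;L^{2d})$ and $\nabla a\in L^{3/2}(0,T;L^2)$ for all $T>0$.

{\rm(a)} Problem \eqref{transport} has a unique bounded weak solution $\rho$, and $\rho\in C([0,\infty);L^q_{\rm loc})$ for all $q<\infty$. For every continuous function $\beta$, the solution with data $\beta(\rho_0)$ is $\beta(\rho)$. In particular, $\rho$ takes its values in the essential range of $\rho_0$.

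{\rm(b)} Let $a_n$ be divergence free, bounded in the above norms, and convergent to $a$ in the sense of distributions. Then the corresponding solutions $\rho_n$ converge to $\rho$ in $L^q_{\rm loc}([0,\infty)\times\R^d)$ for all $q<\infty$.
\end{lem}

\begin{proof}
We have $a\in L^1(0,T;W^{1,1}_{\rm loc})$ and $a\in L^1(0,T;L^1+L^\infty)$, so (a) is contained in \cite[Section II]{DL}. For its last assertion, take for $\beta$ the distance to the essential range of $\rho_0$.

For (b), let $\beta(z)=z$ or $\beta(z)=z^2$, and let $B$ be a ball. The sequence $\beta(\rho_n)$ is bounded in $L^\infty$, and its time derivative is bounded in $L^2(0,T;H^{-1}(B))$. It is thus relatively compact in $C([0,T];H^{-1}(B))$. Since $a_n\rightharpoonup a$ in $L^{3/2}(0,T;H^1(B))$, we may pass to the limit in the product $\beta(\rho_n)a_n$. Every weak-$*$ limit of $\beta(\rho_n)$ therefore solves the transport equation with field $a$ and data $\beta(\rho_0)$, and it equals $\beta(\rho)$ by (a). The two weak limits $\rho_n\rightharpoonup\rho$ and $\rho_n^2\rightharpoonup\rho^2$ imply convergence in $L^2_{\rm loc}$, hence in every $L^q_{\rm loc}$ with $q<\infty$.
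\end{proof}

Finally, we state the two fixed point theorems used in Section \ref{sec:T1}.

\begin{lem}\label{LA3}
Let $\mathcal C$ be a nonempty compact convex subset of a Hausdorff locally convex space.

{\rm(a) (Markov-Kakutani, see \cite[Section V.10]{DS})} Every commuting family of continuous affine maps of $\mathcal C$ into itself has a common fixed point.

{\rm(b) (Fan \cite{Fan}, Glicksberg \cite{Gli})} Let $\Phi$ assign to each point of $\mathcal C$ a nonempty convex subset of $\mathcal C$, and assume that its graph is closed. Then $b\in\Phi(b)$ for some $b\in\mathcal C$.
\end{lem}

\end{document}
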